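# False Discovery Rate Control For Gaussian Graphical Models: Masked Thresholds And Finite-Sample Guarantees In Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Procedures that select the edges of a Gaussian graphical model have so far offered one of two guarantees. Those that allow more variables than observations control the false discovery rate (FDR) at a prescribed level only asymptotically. Those that are valid in finite samples need an invertible sample covariance, and are not known to retain the discoveries of the Benjamini–Hochberg (BH) procedure. We propose a polynomial-time procedure, masked BH, that combines finite-sample validity with a power guarantee in both regimes. It controls the FDR for every covariance matrix when $n\ge p$, and for every graph with a given degree bound when $n$ and $p$ are arbitrary. Validity requires no eigenvalue, incoherence or signal-strength condition. Under explicit conditions, the procedure reports with high probability every edge found by BH at a level arbitrarily close to the nominal one. For $n\ge p$ this is proved for each fixed data set and needs no sparsity. For $p\ge n$ the benchmark is an oracle BH procedure that knows all nuisance coefficients.

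## 1 Introduction

Networks of genes, brain regions and financial assets are often estimated through Gaussian graphical models, in which a missing edge represents conditional independence. With $p$ variables there are $\binom p2$ candidate edges, so the false discovery rate (Benjamini and Hochberg, 1995) is a natural error criterion. The test statistics are dependent, and their dependence is governed by the unknown graph. This section reviews what is known about FDR control in this setting, describes two obstacles, and summarizes our results.

### 1.1 Asymptotic and finite-sample FDR methods

For sparse graphs with $p$ larger than the sample size $n$, Liu (2013) proved asymptotic FDR control under eigenvalue and dependence conditions. Ren et al. (2015) constructed asymptotically efficient tests of single edges, and Dai et al. (2023) obtained asymptotic FDR control by data splitting. The method of Koka, Machkour and Muma (2024) works at a self-estimated level rather than a prescribed one.

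Finite-sample results at a prescribed level concern the low-dimensional case. The correction of Benjamini and Yekutieli (2001) can be applied to partial correlation tests (Drton and Perlman, 2007), at the cost of a factor of order $\log p$ in the level. The knockoff filter of Li and Maathuis (2021) requires $n\ge 2p$ and divides the level by at least $1.93$. Conditional calibration (Fithian and Lei, 2022) is valid when the sample covariance is invertible, but its guarantee of dominating BH requires positive dependence.

These results leave two questions. Can the FDR be controlled in finite samples, with useful power, when $p>n$? In either regime, can a valid procedure provably keep the discoveries of BH? We answer both affirmatively, under the conditions stated below.

### 1.2 Inexact $p$-values and dependent thresholds

When $p>n$, debiased test statistics contain a remainder whose usual bound depends on unknown constants. Their $p$-values are therefore not valid in finite samples.

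Valid $p$-values would not be enough. The BH threshold depends on the statistic being tested, and BH can exceed its level even for correlated two-sided Gaussian tests (Dobriban, 2026). One can compute a separate threshold for each edge after hiding its statistic. However, the BH threshold is discontinuous in the data, so these thresholds may differ widely.

### 1.3 A preview of the method and contributions

Masked BH has three steps:

1. For each edge, hide the part of the data that carries its test statistic.
2. Compute a BH threshold from the remaining data, at a slightly randomized level shared by all edges.
3. Convert the resulting decisions into e-values and combine them.

Masking gives validity, and the shared random level makes the thresholds nearly equal.

We make three contributions. First, we prove a general power guarantee that imposes no regularity on the empirical distribution of the $p$-values (Theorem 2). Second, for $n\ge p$ we bound the probability of missing any BH discovery in terms of observable quantities (Theorem 3). Third, for $p\ge n$ we obtain finite-sample FDR control over all graphs of degree at most $d$, together with oracle power when $d\log^5p=o(\sqrt n)$ (Theorems 4 and 5).

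### 1.4 Organization

Section 2 presents the procedure and its theory. Section 3 discusses related work and limitations. All proofs are in the Supplementary Material.

## 2 Graph Selection With Masked Thresholds

Sections 2.1–2.3 develop the general procedure. Sections 2.4 and 2.5 implement it in low and high dimensions.

### 2.1 Model and problem formulation

The rows of $X\in\mathbb R^{n\times p}$ are i.i.d. $\mathcal N(0,\Sigma)$, where $\Sigma$ is positive definite and $n,p\ge2$. An unknown mean can be removed by an orthogonal transformation at the cost of one observation. Write $X_i$ for column $i$, $X_{-i}$ for the other columns, and $\Omega=\Sigma^{-1}$.

There are $m=\binom p2$ pairs $e=\{i,j\}$. A pair is null if $\Omega_{ij}=0$, and the non-null pairs are the edges of the graph. For a selected set $\mathcal R$,
$$
\mathrm{FDR}=\mathbb E\left[\frac{\#\{e\in\mathcal R: e\text{ is null}\}}{|\mathcal R|\vee1}\right].
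$$

For $q\in[0,1]^m$ and $a>0$, let
$$
N_q(u)=\#\{f:q_f\le u\},\qquad \tau_q(a)=\max\{u\ge0:u\le aN_q(u)/m\}.
$$
The BH rejection set is $\mathrm{BH}_a(q)=\{f:q_f\le\tau_q(a)\}$. It has $m\tau_q(a)/a$ elements, and $\tau_q(a)$ is nondecreasing in $a$.

Fix a level $\alpha\in(0,1)$ and a slack $\varepsilon\in(0,1/10]$, and put
$$
\alpha'=(1-5\varepsilon)\alpha,\qquad t_0=\frac{\varepsilon\alpha}{m},\qquad \ell=\log\frac{4m}{\varepsilon\alpha}.
$$
Finally, let $F_\nu(r)=\mathbb P(|\theta_1|\ge r)$, where $\theta$ is uniform on the unit sphere of $\mathbb R^\nu$.

### 2.2 The masked BH procedure

Each pair $e$ is given a $p$-value $P_e$, masked data $W_e$, and a vector of proxy $p$-values $P^e\in[0,1]^m$ that is a function of $W_e$.

**Algorithm 1 (masked BH).**

1. Draw $U\sim\mathrm{Unif}[0,1]$ independently of the data, and set $a=(1-2\varepsilon)\mathrm e^{-\varepsilon(1+U)}\alpha$.
2. For each pair, compute $t_e=\tau_{P^e}(a)$.
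3. Set
$$
E_e=(1-2\varepsilon)\frac{\mathbb I\{P_e\le t_e\}}{t_e}+\varepsilon\frac{\mathbb I\{P_e\le t_0\}}{t_0},
$$
where the first term is zero if $t_e=0$.
4. Let $\hat k$ be the largest $k\ge1$ for which at least $k$ of the $E_e$ are at least $m/(\alpha k)$. Return $\mathcal R=\{e:E_e\ge m/(\alpha\hat k)\}$, or the empty set if there is no such $k$.

The second term in $E_e$ ensures that a pair with $P_e\le t_0$ is always selected. It is needed because masking a very strong edge may distort the proxies.

### 2.3 Theory

Validity rests on the following property.

**Property 1 (conditional validity).** There is an event $\mathcal G$ with $\mathbb P(\mathcal G^c)\le\varepsilon\alpha$ such that, for each null $e$, some variable $P_e^\circ$ satisfies $P_e\ge P_e^\circ$ on $\mathcal G$ and $\mathbb P(P_e^\circ\le u\mid W_e)\le u$ for all $u\geq 0$.

**Theorem 1.** *Under Property 1, Algorithm 1 has $\mathrm{FDR}\le\alpha$.*

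For power, we compare with BH applied to a reference vector $Q\in[0,1]^m$. Suppose $R=|\mathrm{BH}_{\alpha'}(Q)|\ge1$, and let $u_0=\tau_Q(\alpha')=\alpha'R/m$. Call a vector $q$ *$\eta$-close* to $Q$ if, for all $u\ge u_0$,
$$
N_q(u)\le N_Q(\mathrm e^\eta u)+\frac{\eta mu}{\alpha},\qquad
N_Q(u)\le N_q(\mathrm e^\eta u)+\frac{\eta mu}{\alpha}.\tag{1}
$$

**Property 2 ($\eta$-stability).** For every pair with $P_e>t_0$, we have $P_e\le \mathrm e^\eta(Q_e\vee t_0)$, and $P^e$ is $\eta$-close to $Q$.

**Theorem 2.** *For any fixed data satisfying Property 2,*
$$
\mathbb P_U\{\mathrm{BH}_{\alpha'}(Q)\not\subset\mathcal R\}\le 6\eta\ell/\varepsilon^2 .
$$

### 2.4 Arbitrary graphs when $n\ge p$

Let $S=X^\top X$ and $\nu=n-p+2$. The sample partial correlations and their classical $p$-values are
$$
r_{ij}=-\frac{(S^{-1})_{ij}}{\sqrt{(S^{-1})_{ii}(S^{-1})_{jj}}},\qquad P_e=F_\nu(|r_e|).
$$
For $e=\{i,j\}$, let $W_e$ consist of all entries of $S$ except $S_{ij}=S_{ji}$. Fill in the missing entry with the value that makes $r_e=0$. Let $P^e$ be the vector of classical $p$-values of this completed matrix.

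Dependence is measured by the observable quantity
$$
L=1+\max_i\sum_{j\ne i}r_{ij}^2 .
$$

**Theorem 3.** *Let $n\ge p$ and use the inputs above.*

*(a) For every $\Sigma$, Algorithm 1 has $\mathrm{FDR}\le\alpha$.*

*(b) For every invertible $S$ with $R=|\mathrm{BH}_{\alpha'}(P)|\ge1$,*
$$
\mathbb P_U\{\mathrm{BH}_{\alpha'}(P)\not\subset\mathcal R\}
\le\frac1{\varepsilon^2}\left\{78\left(\frac{L^2\ell^5}{R}\right)^{1/3}+204\left(\frac{\ell^5}{\nu}\right)^{1/2}\right\}.
$$

**Remark 1.** Suppose $p/n\le c<1$ and the squared population partial correlations have bounded row sums. Each $r_e$ is distributed as a sample correlation of $\nu$ observations, so all estimation errors are uniformly $O_P(\sqrt{\log p/\nu})$. Hence $L=O_P(\log p)$, and the bound vanishes once $R\gg\log^7p$. The graph may have order $p^2$ edges.

### 2.5 Graphs of bounded degree in any dimension

Now suppose that an upper bound $d\ge1$ on the degree is supplied. Put
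$$
\lambda=\sqrt{2\ell/n},\qquad \mu=\min\{\ell/\sqrt n,\ 1/(8d)\}.
$$
The next algorithm computes a debiased statistic and subtracts an observable bound on its remainder.

**Algorithm 2 (certified $p$-values).** The inputs are a response $y\in\mathbb R^n$ and a design $Z$ whose columns have unit length.

1. For each column $j$, let $w_j$ minimize $\|w\|_2$ subject to $w^\top Z_j=1$ and $|w^\top Z_k|\le\mu$ for all $k\ne j$. Put $\gamma=16d\lambda\max_j\|w_j\|_2$, and let $H$ have rows $w_j^\top$.
2. Let $\hat\beta$ minimize $\|\beta\|_1+4d\,\|H(y-Z\beta)\|_\infty$. Put $\hat g=y-Z\hat\beta$ and $\tilde\beta=\hat\beta+H\hat g$.
3. Return the $p$-values $F_n(T_j)$, where
$$
T_j=\frac1{\|w_j\|_2}\left[\frac{(1-\gamma)|\tilde\beta_j|}{\|\hat g\|_2}-\mu\gamma\right]_+ .
$$

If a program in Step 1 is infeasible, or $\gamma\ge1$, or $\hat g=0$, return $p$-values equal to one.

For $e=\{i,j\}$ with $i<j$, run Algorithm 2 with $y=X_i$ and the normalized columns of $X_{-i}$. Let $P_e$ be the $p$-value of column $j$, and let $W_e=X_{-i}$. To obtain $P^e$, apply the same construction to the data set $X_{-i}$, and assign the value one to pairs containing $i$. The whole procedure solves polynomially many linear and convex quadratic programs.

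**Theorem 4.** *For all $n,p\ge2$ and every $\Sigma$ whose graph has degree at most $d$, Algorithm 1 with these inputs has $\mathrm{FDR}\le\alpha$.*

Our benchmark is an oracle that knows, for each pair $\{i,j\}$, the population regressions of variables $i$ and $j$ on the other $p-2$ variables. It computes the uncentered sample correlation $r^\circ_{ij}$ of the two residual vectors, and uses the exact $p$-value $Q_{ij}=F_n(|r_{ij}^\circ|)$.

**Theorem 5.** *Fix $\alpha$, $\varepsilon$ and $M\ge 1$, and let $n\to\infty$ with $p\ge n$. Suppose that the graph has degree at most $d$, that the eigenvalues of $\Sigma$ lie in $[1/M,M]$, and that $d\log^5p=o(\sqrt n)$. If $R_n/(d\log p)^2\to\infty$, then*
$$
\mathbb P\big\{|\mathrm{BH}_{\alpha'}(Q)|\ge R_n\ \text{ and }\ \mathrm{BH}_{\alpha'}(Q)\not\subset\mathcal R\big\}\to0 .
$$

The eigenvalue condition is used only for power. If it fails, Algorithm 2 may become conservative, but Theorem 4 still holds.

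## 3 Connections To Existing Works And Limitations

### 3.1 Connection to conditional calibration and e-values

Step 4 of Algorithm 1 is the e-BH procedure of Wang and Ramdas (2022), and Theorem 1 follows from their argument. Estimating the number of rejections from a statistic that hides the tested coordinate is due to Fithian and Lei (2022), who also use the conditioning of Section 2.4. Related constructions appear in Jin and Candès (2023) and Lee and Ren (2024). Shared random thresholds are a standard device in replicable learning (Impagliazzo et al., 2022).

The new elements here are the power guarantee of Theorem 2 and the verification of its hypothesis in graphical models.

### 3.2 Connection to high-dimensional inference

The debiasing in Algorithm 2 follows Zhang and Zhang (2014) and Javanmard and Montanari (2014). Its $\ell_1$ estimator and verifiable error bound are of the kind developed by Juditsky and Nemirovski (2011). Gautier and Tsybakov (2011) and Cai and Guo (2017) use a supplied sparsity bound to widen confidence sets.

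Ren et al. (2015) show that in high dimensions an entry of $\Omega$ cannot be estimated at rate $n^{-1/2}$ once $d\gg\sqrt n/\log p$. The degree condition of Theorem 5 reaches this barrier up to logarithmic factors.

### 3.3 Limitations

The power guarantees require a growing number of discoveries. Their constants are not optimized, and we make no numerical claims for moderate samples. The procedure uses one external random number, and for $p>n$ it needs a correct degree bound.

In sparse graphs, a logarithmic correction to the level moves the cutoff for a standardized statistic by only $o(1)$. Avoiding that correction therefore does not change the first-order detection boundary. The saving matters more for dense graphs, which Theorem 3 covers.

# Supplementary Material

Section A proves the general results, Section B treats $n\ge p$, and Section C treats graphs of bounded degree. Unmarked norms are Euclidean or operator norms.

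## A Proofs For Section 2.3

### A.1 Proof of Theorem 1

If $\mathcal R$ is nonempty, then $|\mathcal R|=\hat k$, and $1/\hat k\le\alpha E_e/m$ for each $e\in\mathcal R$. The false discovery proportion is therefore at most $(\alpha/m)\sum_{e\text{ null}}E_e$.

Let $E_e^\circ$ be $E_e$ with $P_e^\circ$ in place of $P_e$. On $\mathcal G$ we have $E_e\le E_e^\circ$. The threshold $t_e$ is a function of $(W_e,U)$, and $U$ is independent of the data. Conditioning on $(W_e,U)$ gives $\mathbb EE_e^\circ\le(1-2\varepsilon)+\varepsilon$. Hence
$$
\mathrm{FDR}\le(1-\varepsilon)\alpha+\mathbb P(\mathcal G^c)\le\alpha.\qquad\square
$$

### A.2 Proof of Theorem 2

We may assume $3\eta\le\varepsilon$, since otherwise the bound exceeds one. Then $\alpha'\le \mathrm e^{-3\eta}a\le \mathrm e^{3\eta}a\le\alpha$. Put $\tau^\pm=\tau_Q(\mathrm e^{\pm3\eta}a)$, and note that $\tau^-\ge u_0\ge t_0$.

*Comparing thresholds.* Let $q$ be $\eta$-close to $Q$. Let $b\le\alpha$, and suppose $u=\tau_Q(b)\ge u_0$. By (1),
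$$
N_q(\mathrm e^\eta u)\ge\frac{mu}b-\frac{\eta mu}\alpha\ge(1-\eta)\frac{mu}b\ge\frac{m\,\mathrm e^\eta u}{\mathrm e^{3\eta}b}.
$$
Thus $\tau_q(\mathrm e^{3\eta}b)\ge \mathrm e^\eta\tau_Q(b)$. The same implication holds with $q$ and $Q$ exchanged. Apply the first with $b=\mathrm e^{-3\eta}a$, and then the second with $b=a$. For every pair with $P_e>t_0$, this gives
$$
\mathrm e^\eta\tau^-\le t_e\le\tau^+.\tag{2}
$$

*A sufficient event.* Suppose $\tau^+\le \mathrm e^\varepsilon\tau^-$, and let $\mathcal S=\{e:Q_e\le\tau^-\}$. This set contains $\mathrm{BH}_{\alpha'}(Q)$, and $|\mathcal S|\ge m\tau^-/a$.

Take $e\in\mathcal S$. If $P_e\le t_0$, then $E_e\ge m/\alpha$. Otherwise Property 2 and (2) give $P_e\le \mathrm e^\eta\tau^-\le t_e$, so
$$
E_e\ge\frac{1-2\varepsilon}{\tau^+}\ge\frac{(1-2\varepsilon)\mathrm e^{-\varepsilon}m}{a|\mathcal S|}\ge\frac m{\alpha|\mathcal S|}.
$$
It follows that $\hat k\ge|\mathcal S|$ and $\mathcal S\subset\mathcal R$.

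*Averaging over the level.* The function $\psi(s)=\log\tau_Q(\mathrm e^s)$ is nondecreasing. Its total increase on $[\log\alpha',\log\alpha]$ is at most $\log(m\alpha/\alpha')\le\ell$. The variable $\log a$ is uniform on an interval $[s_0,s_0+\varepsilon]$, so
$$
\mathbb E_U\log\frac{\tau^+}{\tau^-}
=\frac1\varepsilon\int_{-3\eta}^{3\eta}\{\psi(s_0+\varepsilon+x)-\psi(s_0+x)\}\,dx\le\frac{6\eta\ell}\varepsilon .
$$
Markov's inequality gives $\mathbb P_U(\tau^+>\mathrm e^\varepsilon\tau^-)\le6\eta\ell/\varepsilon^2$. $\square$

### A.3 A lemma on spherical tails

For $x,x'\in[0,1]$, write $\Delta(x,x')=|\log(x\vee t_0)-\log(x'\vee t_0)|$. If $\Delta(x,x')\le\eta$ and $u\ge t_0$, then $x\le u$ implies $x'\le \mathrm e^\eta u$.

Consequently, (1) holds if $\Delta(q_f,Q_f)\le\eta$ outside an exceptional set of pairs and, for every $u\ge u_0$, at most $\eta mu/\alpha$ exceptional pairs have $q_f\wedge Q_f\le u$. We will also use
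$$
mu/\alpha\ge R/2\qquad(u\ge u_0).\tag{3}
$$

**Lemma 1.** *Let $\rho=\sqrt{2\ell/\nu}$. Then $F_\nu(\rho)\le t_0/2$. If $\rho\le1/4$, then for all $r,r'\ge0$,*
$$
\Delta\big(F_\nu(r),F_\nu(r')\big)\le3\nu\rho\,|r\wedge\rho-r'\wedge\rho| .
$$

*Proof.* The first claim follows from the cap bound $F_\nu(r)\le2\mathrm e^{-\nu r^2/2}$ (Ball, 1997, Lemma 2.2).

The density $f$ of $|\theta_1|$ is proportional to $(1-r^2)^{(\nu-3)/2}$. On $[0,2\rho]$ it satisfies $|(\log f)'|\le c$, where $c=8\nu\rho/3$. For $r\le\rho$, therefore,
$$
F_\nu(r)\ge f(r)(1-\mathrm e^{-c\rho})/c.
$$
Since $c\rho=16\ell/3>16$, we get $f/F_\nu\le3\nu\rho$ on $[0,\rho]$. Finally, $F_\nu\vee t_0$ is constant on $[\rho,\infty)$. $\square$

## B Proof Of Theorem 3

Fix $e=\{i,j\}$, and let $A$ be the set of the other indices. Put
$$
B=S_{ee}-S_{eA}S_{AA}^{-1}S_{Ae},\qquad \Gamma=\begin{pmatrix}I_2\\-S_{AA}^{-1}S_{Ae}\end{pmatrix}.
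$$
Then
$$
S^{-1}=(0\oplus S_{AA}^{-1})+\Gamma B^{-1}\Gamma^\top,\qquad r_e=\frac{B_{12}}{\sqrt{B_{11}B_{22}}}.\tag{4}
$$

### B.1 Validity

The matrix $B$ is Wishart with $\nu$ degrees of freedom and scale $(\Omega_{ee})^{-1}$, independently of $(S_{AA},S_{Ae})$ (Muirhead, 1982, Theorem 3.2.10). For a null pair the scale is diagonal. In that case $r_e$ is distributed as the cosine between two independent isotropic Gaussian vectors in $\mathbb R^\nu$, and is independent of their squared lengths $B_{11},B_{22}$.

The mask $W_e$ is a function of $(S_{AA},S_{Ae},B_{11},B_{22})$. Hence $P_e$ is uniform given $W_e$, and Theorem 1 applies.

### B.2 Stability

We may assume that the stated bound is below one, which implies $\rho=\sqrt{2\ell/\nu}\le1/4$. We verify Property 2 with $Q=P$ and
$$
\eta=13(L^2\ell^2/R)^{1/3}+34(\ell^3/\nu)^{1/2}.
$$

Suppose $P_e>t_0$, so that $r=r_e$ satisfies $|r|\le\rho$. Rescale the variables so that $C=S^{-1}$ has unit diagonal. This changes no partial correlation, and gives
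$$
B=\frac1{1-r^2}\begin{pmatrix}1&r\\r&1\end{pmatrix}.
$$
The completion replaces $B$ by its diagonal and leaves $\Gamma$ unchanged. By (4), its inverse is $C+D$, where
$$
D=Y\begin{pmatrix}0&r\\r&0\end{pmatrix}Y^\top,\qquad Y=\Gamma B^{-1/2}=C_{\cdot e}B^{1/2}.
$$
Equation (4) also gives $YY^\top\preceq C$, so $|D_{kk}|\le\rho$ for all $k$. Moreover, $\|Y\|^2\le2L/(1-\rho)\le8L/3$. Hence
$$
\sum_{k<l}D_{kl}^2\le\tfrac12\|D\|_F^2\le r^2\|Y\|^4\le\tfrac{64}9\rho^2L^2.\tag{5}
$$

The absolute partial correlation of $\{k,l\}$ in the completed matrix is $\omega|C_{kl}+D_{kl}|$, where $\omega=\{(1+D_{kk})(1+D_{ll})\}^{-1/2}$ satisfies $|\log\omega|\le2\rho$. For $x\ge0$ we have $|(\omega x)\wedge\rho-x\wedge\rho|\le\rho|\log\omega|$. Lemma 1 now gives
$$
\Delta(P^e_{kl},P_{kl})\le3\nu\rho\,(|D_{kl}|+2\rho^2)=3\nu\rho|D_{kl}|+12\ell\rho .
$$
The last term is at most $\eta/2$. By (5), the number of pairs with $3\nu\rho|D_{kl}|>\eta/2$ is at most
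$$
\frac{36\nu^2\rho^2}{\eta^2}\cdot\frac{64}9\rho^2L^2=\frac{1024L^2\ell^2}{\eta^2}\le\frac{\eta R}2 .
$$
By (3), $P^e$ is $\eta$-close to $P$. Theorem 2 gives the stated bound. $\square$

## C Proofs For Section 2.5

### C.1 A deterministic error bound

**Lemma 2.** *Suppose that Step 1 of Algorithm 2 is feasible and that $y=Z\beta+g$, where $\beta$ has at most $2d$ nonzero entries. Suppose $|w_j^\top g|\le c\lambda\|w_j\|\|g\|$ for all $j$. Then*
$$
\big|\|\hat g\|-\|g\|\big|\le c\gamma\|g\|,\qquad
|\tilde\beta_j-\beta_j-w_j^\top g|\le c\mu\gamma\|g\|\quad\text{for all }j.
$$

*Proof.* Put $\delta=\hat\beta-\beta$, $\xi=\|Hg\|_\infty$ and $\hat\xi=\|H\hat g\|_\infty$. The entries of $HZ-I$ are at most $\mu$ in absolute value, and $HZ\delta=Hg-H\hat g$. Thus
$$
\|\delta\|_\infty\le\xi+\hat\xi+\mu\|\delta\|_1 .
$$
Let $J$ be the support of $\beta$. Optimality of $\hat\beta$ gives
$$
\|\delta\|_1\le2\|\delta_J\|_1+4d(\xi-\hat\xi)\le8d\xi+4d\mu\|\delta\|_1 .
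$$
Since $4d\mu\le1/2$, we obtain $\|\delta\|_1\le16d\xi\le c\gamma\|g\|$. The two claims follow from $\|Z\delta\|\le\|\delta\|_1$ and $\tilde\beta-\beta-Hg=(I-HZ)\delta$. $\square$

### C.2 Proof of Theorem 4

For each $i$, write $X_i=Z\beta+g$, where $Z$ is the normalized $X_{-i}$. The vector $g\sim\mathcal N(0,I_n/\Omega_{ii})$ is independent of $X_{-i}$, and $\beta$ is supported on the neighbors of $i$.

The vectors $w_j$ depend only on $X_{-i}$. When they all exist, put
$$
V_{ij}=\frac{|w_j^\top g|}{\|w_j\|\|g\|},
$$
so that $F_n(V_{ij})$ is uniform given $X_{-i}$. Otherwise put $V_{ij}=0$.

Let $\mathcal G$ be the event that $V_{ij}\le\lambda$ for all $2m$ ordered pairs. Lemma 1 gives $\mathbb P(\mathcal G^c)\le mt_0=\varepsilon\alpha$.

Let $e=\{i,j\}$ be null, with $i<j$, so that $\beta_j=0$. On $\mathcal G$, either $P_e=1$ by default, or Lemma 2 with $c=1$ gives
$$
\frac{(1-\gamma)|\tilde\beta_j|}{\|\hat g\|}\le\frac{|\tilde\beta_j|}{\|g\|}\le\frac{|w_j^\top g|}{\|g\|}+\mu\gamma .
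$$
In the second case $T_j\le V_{ij}$. Property 1 therefore holds with $P^\circ_e=F_n(V_{ij})$, and Theorem 1 applies. $\square$

### C.3 Proof of Theorem 5

Constants below depend only on $M,\alpha,\varepsilon$, and $n$ is large. We have $\ell\asymp\log p$, $\mu=\ell/\sqrt n$ and $\lambda=o(\mu)$. Put $h=\sqrt d\,\mu$, so that $h=o(\ell^{-4})$.

We treat $p+1$ models together: the full model and the $p$ models obtained by deleting one variable. Deleting a variable can add edges only among its neighbors. Each model therefore has degree at most $2d$, and its covariance has eigenvalues in $[1/M,M]$. Each model has its own oracle $p$-values.

#### C.3.1 The certified $p$-values approximate the oracle

Fix a model and a pair $k<l$. Let $g$ be the population residual vector of $X_k$ on all other variables of the model, and let $b$ be the coefficient of $X_l$ in that regression. Let $v$ be the population residual vector of $X_l$ on the variables other than $k$ and $l$. The oracle correlates $v$ with $bv+g$. The regression defining $v$ has at most $4d$ nonzero coefficients, and its coefficient vector has norm at most $M$.

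With probability tending to one, the following hold for all models and pairs.

* Every column and every population residual vector has norm $\sqrt n\,\sigma\{1+O(\lambda)\}$, where $\sigma\asymp1$ is the standard deviation of its entries.
* The cosine between $v$ and each column $X_s$ of the model, $s\ne k,l$, is at most $2\lambda$ in absolute value.
* The same bound holds for the cosine between $g$ and each of $v$, $w_l$ and $w_l/\|w_l\|-v/\|v\|$, whenever that vector is defined and nonzero. It also holds between $g$ and every other $w_j$.

The first statement follows from chi-square concentration. In the other two, each cosine involves an isotropic Gaussian vector independent of the other vector. It exceeds $2\lambda$ with probability at most $2\mathrm e^{-4\ell}=O(p^{-8})$, and there are $O(p^4)$ such cosines. We work on this event.

Write $\bar v=v/\|X_l\|=Z_l-\sum_{s\ne k,l}\vartheta_sZ_s$. Then $\|\bar v\|\asymp1$ and $\|\vartheta\|_1=O(\sqrt d)$. Hence $\bar v^\top Z_l=\|\bar v\|^2+O(h)$, while $\bar v^\top Z_s=O(\lambda)$ for $s\ne k,l$.

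It follows that $\bar v/(\bar v^\top Z_l)$ is feasible in Step 1, so $\|w_l\|\|\bar v\|\le1+O(h)$. The constraints on $w_l$ also give $w_l^\top\bar v\ge1-\mu\|\vartheta\|_1=1-O(h)$. Therefore
$$
\|w_l\|\|\bar v\|=1+O(h),\qquad\left\|\frac{w_l}{\|w_l\|}-\frac v{\|v\|}\right\|=O(\sqrt h).\tag{6}
$$
The event and this argument apply equally to every $l\ne k$. Thus all programs are feasible and $\gamma=O(d\lambda)=o(1)$.

The coefficient of $Z_l$ is $\beta_l=b\|X_l\|$. Put $V=|v^\top(bv+g)|/(\|v\|\|g\|)$. Lemma 2 with $c=2$, followed by (6), gives
$$
T_l=\{1+O(\gamma)\}\frac{|\beta_l+w_l^\top g|}{\|w_l\|\|g\|}+O(\mu\gamma)
=\{1+O(\gamma+h)\}V+O(\lambda\sqrt h+\mu\gamma).
$$
If $c_0$ is the cosine between $v$ and $g$, then $|r_{kl}^\circ|=V/\sqrt{V^2+1-c_0^2}$, and $|c_0|\le2\lambda$. Considering $V\le2\lambda$ and $V>2\lambda$ separately, we obtain
$$
\big|T_l\wedge\lambda-|r^\circ_{kl}|\wedge\lambda\big|=O\{\lambda(\gamma+\sqrt h)+\mu\gamma\}.
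$$
By Lemma 1, in every model each certified $p$-value is within $\Delta$-distance
$$
\eta_0=O\{\ell(\gamma+\sqrt h)+d\ell\mu\}=o(1/\ell)\tag{7}
$$
of its oracle $p$-value. We may take $\eta_0$ to be deterministic.

#### C.3.2 Each node has few small oracle $p$-values

We claim that, with probability tending to one, every node $k$ of every model satisfies
$$
\#\{l:Q_{kl}\le u\}\le2d+C\ell+pu\,\mathrm e^{C\sqrt\ell}\qquad\text{for all }u\ge t_0.\tag{8}
$$

The neighbors of $k$ contribute at most $2d$. Let $g_l$ be the residual vector of $X_l$ on all other variables of the model, with entry variance $\sigma_l^2$. For a non-neighbor $l$, the oracle correlates $g_k$ with $g_l$, and these vectors $g_l$ are jointly independent of $g_k$.

Hence the variables $z_l=g_k^\top g_l/(\|g_k\|\sigma_l)$ are jointly Gaussian with unit variances. Their covariance is a principal submatrix of the model's precision matrix scaled to unit diagonal, so it has norm at most $M^2$. Also $\sqrt n\,|r^\circ_{kl}|=\{1+O(\lambda)\}|z_l|$.

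Let $j\in\{0,\dots,K\}$, where $K=\lceil2\sqrt\ell\rceil$. The map $z\mapsto\|(|z|-j)_+\|$ is 1-Lipschitz, and $\mathbb E(|z_l|-j)_+^2\le \mathrm e^{-j^2/2}$. Gaussian concentration and a union bound over models, nodes and $j$ give, with probability tending to one,
$$
\#\{l:|z_l|\ge j+1\}\le\|(|z|-j)_+\|^2\le2p\,\mathrm e^{-j^2/2}+18M^2\ell .\tag{9}
$$

If $|z_l|<j+1$, then $\sqrt n|r_{kl}^\circ|\le j+2$. Integrate the spherical density over $[(j+2)/\sqrt n,(j+3)/\sqrt n]$. Since $\ell^2/n\to0$, this gives
$$
Q_{kl}\ge\exp(-j^2/2-C_1\sqrt\ell).
$$
Given $u\ge t_0$, take the largest $j\le K$ for which the right side exceeds $u$. If there is none, then $u\ge \mathrm e^{-C_1\sqrt\ell}$ and (8) is trivial. Otherwise $j<K$, because $\mathrm e^{-K^2/2}<t_0$. Maximality then gives $\mathrm e^{-j^2/2}\le u\,\mathrm e^{C_2\sqrt\ell}$. Every non-neighbor with $Q_{kl}\le u$ has $|z_l|\ge j+1$, so (8) follows from (9).

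#### C.3.3 Verification of stability

Work on the events of (7) and (8), and suppose $R=|\mathrm{BH}_{\alpha'}(Q)|\ge R_n$. Fix $e=\{i,j\}$ with $i<j$. By (7), $P_e\le \mathrm e^{\eta_0}(Q_e\vee t_0)$.

Call a pair exceptional if it contains $i$ or a neighbor of $i$. For any other pair $f$, variable $i$ has coefficient zero in both oracle regressions. Deleting $i$ therefore leaves $Q_f$ unchanged, and (7) gives $\Delta(P^e_f,Q_f)\le\eta_0$.

The exceptional pairs are covered by at most $d+1$ nodes. Condition (1) is trivial for $u\ge1$, so let $u_0\le u<1$. If $P_f^e\le u$, then $f$ does not contain $i$, and its oracle $p$-value in the model without $i$ is at most $2u$. Applying (8) to both models, the number of exceptional pairs with $P_f^e\wedge Q_f\le u$ is at most
$$
Cd(d+\ell)+dpu\,\mathrm e^{C\sqrt\ell}.
$$
By (3), this is at most $\eta_1mu/\alpha$, where
$$
\eta_1=O\left\{\frac{d(d+\ell)}{R_n}+\frac{d\,\mathrm e^{C\sqrt\ell}}p\right\}=o(1/\ell).
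$$
The last equality uses $R_n/(d\ell)^2\to\infty$ and $d\le\sqrt n\le\sqrt p$.

Property 2 thus holds with $\eta=\eta_0\vee\eta_1=o(1/\ell)$. By Theorem 2, the conditional probability that $\mathrm{BH}_{\alpha'}(Q)\not\subset\mathcal R$ is $o(1)$, uniformly over the data under consideration. The events of (7) and (8) fail with probability $o(1)$, which completes the proof. $\square$
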